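# Periodic Spike-Train Inputs Can Impose Any Return Map on a Hodgkin-Huxley Neuron

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analytical study is presented of a Hodgkin-Huxley (HH) neuron, with its standard constants, which receives periodic spike trains through one excitatory synapse. It is proved that, for every sufficiently weak fixed synapse, input timing alone can make a pair of output interspike intervals (ISIs), recorded once per period, obey any prescribed orientation-preserving planar embedding. The accuracy is arbitrary, and the range of ISIs does not depend on the map. Any two such maps can be produced by two inputs with identical histograms and return maps. As consequences, the periodically driven HH neuron has robust, uniformly hyperbolic chaotic attractors, and its output ISIs can imitate independent random variables with any distribution in that range. No numerical integration is used.

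## I. INTRODUCTION

A neuron converts one spike train into another. Whether it can use a temporal code depends on how much of the input timing affects its output. The standard biophysical setting for this question is the HH model [1].

Hasegawa [2] integrated this model numerically for inputs with constant, sinusoidally modulated, chaotic and Gamma-distributed ISIs. He found that the output ISI distribution is sensitive to the fluctuations of the input as well as to its mean. He also found that return maps, unlike histograms, separated the responses to the different inputs. Some periodic inputs gave chaotic outputs, as had been seen for sinusoidal currents [3].

Later work on deterministic inputs has remained largely numerical. Guckenheimer and Oliva [4] gave numerical evidence for a horseshoe at constant current. Lin [5] found chaos under periodic pulses and interpreted it by the theory of Wang and Young [6], whose hypotheses he did not verify. Borkowski [7] studied inputs of high frequency. Hyperbolic chaos has been reported for a pair of coupled FitzHugh-Nagumo units [8]. For diffusive random input, Höpfner, Löcherbach and Thieullen [9] proved that the ISI histogram converges, without identifying its limit. We know of no proof of chaos for the driven HH equations with their standard constants.

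In this paper we address two questions:

(1) Which return maps of output ISIs can a periodic input produce?

(2) Do the histogram and the return maps of the input ISIs determine the response?

For weak synapses and within a fixed range of ISIs, the answer to (1) is "all of them". The answer to (2) is "no", to every finite order.

The idea that rescaled return maps can approximate arbitrary dynamics is due to Gonchenko, Shilnikov and Turaev [10,11], who are free to perturb the system itself. The generation of diffeomorphisms by Lie brackets follows Refs. [12,13]. Here the equations are fixed, the input is purely excitatory, and only the spike times may be chosen.

In Sec. II we describe the model and state the theorem. Continuous inputs are treated in Sec. III and spike trains in Sec. IV, where the proof is completed. Chaotic and stochastic-looking outputs are derived in Sec. V. Section VI contains our conclusions.

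## II. ADOPTED MODEL

We use the model of Ref. [2], in units of mV, msec and μA/cm². The state $x=(V,m,h,n)$ lies in $\Omega=\mathbb R\times(0,1)^3$ and obeys

$$\dot V=-I_{\rm ion}+I_{\rm s}+u,\qquad \frac{dj}{dt}=a_j(1-j)-b_j\,j\quad(j=m,h,n),\tag{1}$$

$$I_{\rm ion}=120m^3h(V-50)+36n^4(V+77)+0.3(V+54.5),\tag{2}$$

with

$$\begin{aligned}a_m&=\frac{0.1(V+40)}{1-e^{-(V+40)/10}},&b_m&=4e^{-(V+65)/18},\\ a_h&=0.07e^{-(V+65)/20},&b_h&=\frac1{1+e^{-(V+35)/10}},\\ a_n&=\frac{0.01(V+55)}{1-e^{-(V+55)/10}},&b_n&=0.125e^{-(V+65)/80}.\end{aligned}\tag{3}$$

The static current is $I_{\rm s}$. Each input spike adds $g_{\rm syn}(V_a-V_{\rm syn})(t/\tau)e^{-t/\tau}$ to the synaptic current $u$, where $V_a-V_{\rm syn}=80$. Equivalently, the synaptic state $y=(u,v)$ obeys

$$\tau\dot u=v-u,\qquad \tau\dot v=\rho-v,\qquad \rho=q\sum_i\delta(t-t_i),\tag{4}$$

where $q=80\,g_{\rm syn}\tau$ and the $t_i$ are the input spike times.

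An output spike is an upward crossing of $V=0$. A *block* is a finite list of input ISIs, each terminated by a spike. Given the initial $y$, it defines an analytic map of $\Omega$. A periodic train repeats one block, with $y$ in its periodic state, and the map of that block is the *period map*.

**Theorem.** *Let $I_{\rm s}\le40$ and $\tau>0$. There is $g_0>0$ such that the following holds for each fixed $0<g_{\rm syn}<g_0$. There are a closed rectangle $Q=J\times J'$ of ISI pairs and a four-dimensional region $U\subset\Omega$, with coordinates $w\in Q$ and $\zeta\in\mathbb R^2$, $|\zeta|\le1$.*

*For any smooth orientation-preserving embeddings $G_1,G_2$ of $Q$ into its interior, any $\varepsilon>0$ and any integer $k\ge1$, there are two periodic spike trains, $i=1,2$, with these properties.*

*(a) The period map of train $i$ sends $U$ into itself. It is within $\varepsilon$ of $(w,\zeta)\mapsto(G_i(w),0)$ in the $C^k$ norm.*

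*(b) From any state in $U$ the neuron fires at least three times in the next period. The pair $\mathbf T$ of ISIs between the first three spikes is a fixed smooth function on $U$, with $\mathbf T(w,0)=w$. Its values $\mathbf T_\ell$ in successive periods satisfy*

$$|\mathbf T_{\ell+1}-G_i(\mathbf T_\ell)|<\varepsilon\qquad(\ell\ge2).\tag{5}$$

*(c) Every string of $k$ consecutive input ISIs occurs equally often per period in the two trains.*

The theorem covers both the silent neuron ($I_{\rm s}=0$) and the pacemaker neuron ($I_{\rm s}=25$) of Ref. [2]. We show in §4.4 that the three spikes may be taken to be those evoked from the resting equilibrium by any given stimulus.

## III. CONTINUOUS INPUTS

In this section $\rho$ is a positive, piecewise continuous function, which we call a *drive*.

### 3.1 Time-Independent Drive

Put $\beta_j=a_j+b_j$ and $j_\infty=a_j/\beta_j$. Let $I_\infty(V)$ be $I_{\rm ion}$ evaluated at $j=j_\infty(V)$. The constant drive $\rho=I_\infty(V)-I_{\rm s}$ has an equilibrium at the potential $V$. Its eigenvalues in $\Omega$ are the roots of

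$$\chi(s)=s+g_{\rm t}+\sum_j\frac{f_j}{s+\beta_j},\qquad f_j=\gamma_j\frac{\partial I_{\rm ion}}{\partial j},\tag{6}$$

where $g_{\rm t}=\partial I_{\rm ion}/\partial V$ and $\gamma_j=a_j'(1-j)-b_j'\,j$. Each $\gamma_j$ is nonzero, since $a_j'$ and $b_j'$ have opposite signs. Substitution into Eq. (3) gives these rounded values:

| $V$ | $m$ | $h$ | $n$ | $g_{\rm t}$ | $\beta_m$ | $\beta_h$ | $\beta_n$ | $f_m$ | $f_h$ | $f_n$ |
|---|---|---|---|---|---|---|---|---|---|---|
| −45 | 0.369 | 0.0874 | 0.619 | 6.115 | 2.088 | 0.2947 | 0.2555 | −21.73 | 1.660 | 3.578 |
| −40 | 0.501 | 0.0504 | 0.679 | 8.693 | 1.997 | 0.3976 | 0.2845 | −21.59 | 2.897 | 5.212 |

Since $f_h,f_n>0$, one root $s_1$ lies in $(-\beta_h,-\beta_n)$. The four roots have sum $-(g_{\rm t}+\sum\beta_j)$ and product $\beta_m\beta_h\beta_n\chi(0)$.

At $V=-45$ the sum is $-8.753$ and the product is $2.41$. A second root lies between $-8.8$ and $-8.7$, where $\chi\approx-0.06$ and $0.08$. The remaining two roots therefore have their sum in $(0.20,0.35)$ and their product above $0.9$. This equilibrium, $p_+^0$, has *an unstable complex pair and two negative eigenvalues*.

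At $V=-40$ the sum is $-11.373$ and the product is $5.31$. A second root lies between $-10.5$ and $-10.4$, where $\chi\approx-0.06$ and $0.06$. Also $\chi(-0.35)\approx-23$, so $s_1<-0.35$. The remaining two roots have their sum in $(-0.63,-0.47)$ and their product above $1.2$. This equilibrium, $p_-^0$, is *stable, and its slowest eigenvalues form a complex pair*.

We also need the bound

$$I_\infty(V)>40\qquad(V\ge-45).\tag{7}$$

The functions $m_\infty,n_\infty$ increase and $h_\infty$ decreases. At $V=-35$ we have $(m,h,n)=(0.627,0.0303,0.729)$. On the ranges $[-45,-40]$, $[-40,-35]$ and $[-35,\infty)$, the K current is therefore at least 169, 281 and 427. The inward Na current is at most 126, 136 and 310, and the leak current is positive. This proves Eq. (7).

Thus the largest root $V_{\rm r}$ of $I_\infty=I_{\rm s}$, which we call the resting potential, is below $-45$. The drives $\rho_\pm$ belonging to $p_\pm^0$ are positive.

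At an equilibrium with three distinct $\beta_j$, the linearization of Eqs. (1) and (4) is controllable. To see this, suppose that a left eigenvector $\ell$ with eigenvalue $s$ has $\ell_v=0$. Then successively $\ell_u=0$ and $\ell_V=0$. The remaining equations are $(s+\beta_j)\ell_j=0$ and $\sum\gamma_j\ell_j=0$, which force $\ell=0$. By the local controllability theorem [14], every nearby state $(x,y)$ can be brought exactly to such an equilibrium, without leaving a small neighborhood. This applies to $p_\pm^0$ and to all equilibria with large $V$.

### 3.2 Slowly Varying Drive

**Lemma 1.** *Every state $(x,y)$ can be steered exactly to either $p_+^0$ or $p_-^0$, with the synapse in the corresponding steady state. Starting near one of these two equilibria, this can be done without output spikes.*

*Proof.* We first use the voltage-clamp idea of prescribing $V$ and solving for the input. Let $\bar V>V_{\rm r}$ be a smooth function that is constant outside $[0,1]$. Set $V(t)=\bar V(\epsilon t)$ and start the gates at equilibrium. The lag $e_j=j-j_\infty(V)$ obeys $\dot e_j=-\beta_je_j-j_\infty'\dot V$. Hence $e_j$ and its first two derivatives are $O(\epsilon)$. The required drive is

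$$\rho=\Big(1+\tau\frac d{dt}\Big)^2(\dot V+I_{\rm ion}-I_{\rm s})=I_\infty(V)-I_{\rm s}+O(\epsilon),\tag{8}$$

which is positive for small $\epsilon$. After this *ramp* the state converges to the final equilibrium. Together with local controllability, a monotone ramp proves the second assertion.

For an arbitrary state, apply the constant drive $I-I_{\rm s}$, where $I=I_\infty(V_1)$ and $V_1$ is large. We have $I_{\rm ion}=g_{\rm t}(V-E)$ with $0.3\le g_{\rm t}\le156.3$ and $-77\le E\le50$. So eventually $I/200\le V\le4I$. By Eq. (3), the solution then enters and remains in the box where, in addition, $1-m$, $h$ and $1-n$ are at most $e^{-c_0I}$. Here $c_0>0$ is independent of $I$.

In this box the diagonal entries of the Jacobian are at most $-0.3$. The other entries of the $V$ row are $O(I)$, those of the $V$ column are $O(e^{-c_0I})$, and the rest vanish. For large $I$ the flow therefore contracts the norm $\max(|\delta V|,I^2|\delta m|,I^2|\delta h|,I^2|\delta n|)$. Since $u$ converges, the solution converges to the equilibrium at $V_1$. We land on it exactly and then use a ramp. ∎

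### 3.3 Short Drives

The *2-jet* of a map or vector field at a point consists of its value and its first two derivatives. Let $F$ be the vector field (1) with $u=0$.

We use one standard algebraic fact. In dimension at least two, the homogeneous polynomial vector fields of a given positive degree split into two inequivalent irreducible representations of the special linear group. One consists of the divergence-free fields, and the other of the polynomial multiples of the radial field. Consequently:

(∗) An invariant subspace is the whole space if it contains a nonzero divergence-free field and a field with nonzero divergence.

**Lemma 2.** *At each point of $\Omega$, every 2-jet of a vector field is attained by a linear combination of iterated brackets of $F$ and $\partial_V$ of length at least two.*

*Proof.* Fix the point, with potential $V_0$. Let $\mathfrak m$ consist of the formal vector fields at this point whose jets of every finite order are attained by the Lie algebra generated by $F$ and $\partial_V$. Then $\mathfrak m$ is a Lie algebra. For $i\ge2$ it contains

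$$({\rm ad}\,\partial_V)^iF=\sum_j\big[a_j^{(i)}(1-j)-b_j^{(i)}j\big]\partial_j.\tag{9}$$

Consider a linear functional on jets of finite order that annihilates all the fields (9). On $\varphi(V)(1-j)\partial_j$ and $\varphi(V)\,j\,\partial_j$ it takes the values $(P_j\varphi)(V_0)$ and $(R_j\varphi)(V_0)$. Here $P_j,R_j$ are differential operators with constant coefficients. The meromorphic function $\sum_j(P_ja_j-R_jb_j)$ then has identically zero second derivative, so it has no poles.

The functions $a_m$, $a_n$ and $b_h$ have poles on the distinct lines ${\rm Re}\,V=-40,-55,-35$. The other three rates are entire. Hence $P_m=P_n=R_h=0$. In the coordinates $\xi=(1-m,h,1-n)$, with $\partial_i=\partial/\partial\xi_i$, it follows that

$$\varphi(V)\,\xi_i\partial_i\in\mathfrak m\quad\text{for every }\varphi\text{ and }i=1,2,3.\tag{10}$$

The field $F$ is polynomial in $\xi$. It is therefore a finite sum of joint eigenvectors of the commuting operators ${\rm ad}(\xi_i\partial_i)$, and each of these components belongs to $\mathfrak m$. By Eq. (2), they include nonzero multiples of

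$$(V-50)\xi_2\partial_V,\quad(V-50)\xi_1\xi_2\partial_V,\quad(V+77)\xi_3\partial_V,\quad(V+77)\xi_3^2\partial_V.\tag{11}$$

Bracketing with $\partial_V$ shows that the factor linear in $V$ may be replaced by $1$ or by $V-V_0$.

Let $z_0,\dots,z_3$ be the deviations of $V,\xi_1,\xi_2,\xi_3$ from the fixed point. Let $\mathfrak g_d$ be the space of degree-$d$ terms of those elements of $\mathfrak m$ that have no terms of lower degree. Then $[\mathfrak g_d,\mathfrak g_e]\subset\mathfrak g_{d+e-1}$. Equations (10) and (11) give the following.

- $\mathfrak g_0$ contains all constant fields.
- $\mathfrak g_1$ contains $z_0\partial_i$, $z_i\partial_V$ and $z_0\partial_V$. These generate all linear fields.
- $\mathfrak g_2$ contains $z_0^2\partial_1$ and $z_0z_3\partial_V$. By (∗) it contains all quadratic fields.

Finally, $[\mathfrak g_0,\mathfrak g_1]=\mathfrak g_0$, $[\mathfrak g_0,\mathfrak g_2]=\mathfrak g_1$ and $[\mathfrak g_1,\mathfrak g_2]=\mathfrak g_2$. So brackets alone attain every 2-jet. ∎

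**Lemma 3.** *From any state $(x,y)$ there is a family of arbitrarily short drives $\rho_\eta$, all with the same charge $\int\rho_\eta\,dt$, with the following property. The final synaptic state and the 2-jet at $x$ of the flow map together depend diffeomorphically on $\eta$ and fill an open set.*

We call such a family a *probe*.

*Proof.* Take as variables the 2-jet of the flow map, $u$, $v$ and $\tilde c=\int\rho\,dt-\tau(u+v)$. Then $d\tilde c/dt=u$, and the drive acts along $\partial_v$. Two successive brackets with the drift give $\partial_u$ and $\partial_V+\partial_{\tilde c}$.

Multiplying fields by functions does not change the pointwise span of a Lie algebra, so we may also use $F$ itself. Lifting vector fields to 2-jets of maps preserves brackets. By Lemma 2, the brackets of $F$ and $\partial_V+\partial_{\tilde c}$ span all directions in the jet variables. Hence the Lie algebra has full rank everywhere.

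Krener's construction [15] then gives a finite sequence of constant drives, with values 1 or 2, whose arbitrarily small durations parametrize an open set diffeomorphically. We restrict these durations to a hyperplane of constant charge. ∎

## IV. SPIKE-TRAIN INPUTS

### 4.1 Exact Connections

The constant ISI $d_\pm=q/\rho_\pm$ gives a periodic current $u=\rho_\pm+O(q)$. Let $y_\pm$ be its synaptic state just after a spike, and let $P_\pm$ be the map of one ISI.

As $q\to0$, the field $(P_\pm-{\rm id})/d_\pm$ converges with its derivatives to $F+\rho_\pm\partial_V$. So $P_\pm$ has a fixed point $p_\pm\to p_\pm^0$. Moreover $DP_\pm(p_\pm)=e^{A_\pm d_\pm}$, where $A_\pm$ converges to the Jacobian of §3.1.

Let $\lambda_\pm$ be one of the complex eigenvalues of $A_\pm$, and put $\nu_\pm=e^{\lambda_\pm d_\pm}$. Let $\Pi_\pm$ be the spectral projection onto the real plane $E_\pm$ of the complex pair. We identify $E_\pm$ with $\mathbb C$ so that $A_\pm$ acts as multiplication by $\lambda_\pm$.

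**Lemma 4.** *Fix a state $(x^0,y^0)$ and a sign $\pm$. There are $\kappa>0$ and a nonempty open set $\mathcal J$ of pairs $(\Lambda,\Gamma)$ of first and second derivatives such that the following holds for all small $g_{\rm syn}$. Let $(x,y)$ be within $\kappa$ of $(x^0,y^0)$, let $x'$ be within $\kappa$ of $p_\pm$, and let $(\Lambda,\Gamma)\in\mathcal J$. Then some block takes $y$ to $y_\pm$, and its map $K$ satisfies*

$$K(x)=x',\qquad DK(x)=\Lambda,\qquad D^2K(x)=\Gamma.\tag{12}$$

*For fixed $g_{\rm syn}$ these blocks lie in a compact family. If $(x^0,y^0)$ is one of the two equilibria, they evoke no output spike.*

*Proof.* Apply a probe at $(x^0,y^0)$. Follow it by the fixed drive of Lemma 1 that steers the endpoint of one member to $p^0_\pm$. A fixed drive acts diffeomorphically on jets and synaptic states. So a small closed ball of parameters $\eta$ is mapped diffeomorphically onto a neighborhood of a point $(p_\pm^0,\Lambda^0,\Gamma^0,(\rho_\pm,\rho_\pm))$.

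All these drives have the same charge $c$. Put $N=\lceil c/q\rceil$, and place spikes at the times when the accumulated charge equals $c/N,2c/N,\dots,c$. The resulting block depends continuously on $\eta$. Its accumulated charge differs from that of the drive by at most $2q$. Integration by parts in Eq. (4) shows that $y(t)$ changes by $O(q)$, uniformly in time.

For small $q$ and $\kappa$, the endpoint map of the blocks is thus continuous and uniformly close to the above diffeomorphism. By Brouwer's theorem its image contains a fixed smaller neighborhood. ∎

We use Lemma 4 for only three pairs of initial state and sign. From now on $g_{\rm syn}$ is fixed and small enough for these.

### 4.2 Long Runs of Constant ISI

Below, all limits of maps hold with all derivatives, uniformly on compact sets. Put $r=|\nu_+|>1$.

**Lemma 5.** *There are analytic maps $\Phi$, from a neighborhood of $p_-$ to $E_-$, and $\Psi$, from a disc $D_0\subset E_+$ to $\Omega$, such that as $N\to\infty$*

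$$P_-^N(x)=p_-+\nu_-^N\Phi(x)+o(|\nu_-|^N),\tag{13}$$

$$P_+^N(p_++r^{-N}z)=\Psi\big((\nu_+/r)^N\Pi_+z\big)+o(1)\qquad(\Pi_+z\in D_0).\tag{14}$$

*Here $\Phi(p_-)=0$, $D\Phi(p_-)=\Pi_-$, $\Psi(0)=p_+$, and $D\Psi(0)$ is the inclusion of $E_+$.*

*Proof.* Move the fixed point to the origin and use a norm in which $\|DP_\pm(0)\|=|\nu_\pm|$. The estimates below hold for complex arguments, so Cauchy's formula extends them to derivatives.

An orbit $x_i$ of $P_-$ near the origin is $O(|\nu_-|^i)$. The nonlinear remainder $R(x_i)$ is therefore $O(|\nu_-|^{2i})$, and

$$\Phi(x)=\Pi_-x+\sum_{i\ge0}\nu_-^{-i-1}\Pi_-R(x_i)$$

converges. The other spectral components of $x_N$ are $o(|\nu_-|^N)$. This gives Eq. (13).

For small $\epsilon$, an orbit of $P_+$ with $|x_0|\le\epsilon r^{-N}$ satisfies $|x_i|\le2\epsilon r^{i-N}$ for $i\le N$. Hence $P_+^N$ has Lipschitz constant at most $2r^N$ on that ball. Put $\Psi_N(w)=P_+^N(\nu_+^{-N}w)$ for small $w$. Since $P_+(\nu_+^{-N-1}w)=\nu_+^{-N}w+O(r^{-2N})$, we have $\Psi_{N+1}-\Psi_N=O(r^{-N})$. Let $\Psi$ be the limit.

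For bounded $z$ and $i=\lfloor N/2\rfloor$,

$$P_+^i(r^{-N}z)=r^{-N}\nu_+^i\Pi_+z+O(r^{-N}).$$

Applying $P_+^{N-i}$ multiplies the error by at most $2r^{N-i}$. This gives Eq. (14). ∎

We take the domains of $\Phi$ and $\Psi$ so small that these runs evoke no spike.

Now apply Lemma 4 to connections from $p_-$ to $p_+$. Choose an available derivative $\Lambda_0$ for which $L=\Pi_+\Lambda_0|_{E_-}$ is invertible. The set $\mathcal J$ is independent of $g_{\rm syn}$, and $d_+\to0$ with $g_{\rm syn}$. We may therefore arrange that $s\,e^{A_+t'}\Lambda_0$ is available for all $0\le t'\le d_+$ and all $s$ in an interval $S$ about 1. Define the family of affine maps

$$\mathcal A=\{w\mapsto s\,e^{\lambda_+t}Lw+b:\ s\in S,\ t\in\mathbb R,\ b\in\mathbb C\}.\tag{15}$$

**Lemma 6.** *For $A\in\mathcal A$, the map $\Psi\circ A\circ\Phi$ is a limit of maps of spike-free blocks from $y_-$ to $y_+$. These blocks end with arbitrarily many ISIs equal to $d_+$.*

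*Proof.* Write $t=id_++t'$ with an integer $i$ and $0\le t'<d_+$. By Dirichlet's simultaneous approximation theorem there are integers $N,N'\to\infty$ with

$$(\nu_-/|\nu_-|)^N\to1,\qquad|\nu_-|^N\nu_+^{N'}\to1.$$

First apply $P_-^N$. Next apply a block with $K(p_-)=p_++|\nu_-|^N\nu_+^{-i}b$ and $DK(p_-)=s\,e^{A_+t'}\Lambda_0$. By Eq. (13) and the compactness in Lemma 4, the state is now

$$p_++|\nu_-|^N\big[s\,e^{A_+t'}\Lambda_0\Phi(x)+\nu_+^{-i}b+o(1)\big].$$

Finally apply $P_+^{N'+i}$. By Eq. (14), the result converges to $\Psi(A\Phi(x))$. ∎

### 4.3 Generation of Planar Maps

Take a spike-free block from $y_+$ to $y_-$ whose map $K_0$ sends $p_+$ to $p_-$. Put $H=\Phi\circ K_0\circ\Psi$, shrinking $D_0$ if necessary. Since $\Psi$ is an immersion and $\Phi$ a submersion, Lemma 4 lets the first two derivatives of $H$ at 0 range over an open set. We choose them so that:

(i) $L'=DH(0)$ is invertible;

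(ii) $M=LL'$ is not a scalar multiple of an orthogonal map;

(iii) in the expansion $\Theta(w):=L'^{-1}H(w)=w+Z(w)+O(|w|^3)$, the quadratic field $Z$ has nonzero components in both irreducible representations.

Call a map of an open planar set *realizable* if it is a limit of words

$$A_i\circ H\circ A_{i-1}\circ\cdots\circ H\circ A_0\qquad(i\ge0,\ A_0,\dots,A_i\in\mathcal A).$$

Concatenating the blocks of Lemma 6 with $K_0$ shows that Lemma 6 remains true with any realizable map in place of $A$.

**Lemma 7.** *Every smooth embedding of a closed disc whose Jacobian has the sign of $\det L'$ is realizable.*

*Proof.* The set $\mathcal R$ of realizable maps is closed under limits. It is invariant under left composition with translations and with the spirals $e^{\lambda_+t}$. If $G,G'\in\mathcal R$, then $G'HG\in\mathcal R$.

The real number $\delta=\exp(-2\pi\,{\rm Re}\lambda_+/|{\rm Im}\lambda_+|)<1$ is one of the spirals. Hence $\mathcal R$ is invariant under multiplication by $\delta^{\pm1}$ on either side. Since $\delta^{-i}H(\delta^iw)\to L'w$, we get $G'L'G\in\mathcal R$. Thus

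$$\mathcal S=\{G\circ L':G\in\mathcal R\}$$

is closed under composition and limits, and it contains all maps $s\,e^{\lambda_+t}Mw+b$. We must show that it contains every orientation-preserving embedding.

*Affine maps.* Write $M=R_1\Sigma R_2$, with rotations $R_1,R_2$ and a real diagonal matrix $\Sigma$. If $R_{\pi/2}$ is the quarter turn, then $\Sigma R_{\pi/2}\Sigma=(\det\Sigma)R_{\pi/2}$. So for a suitable $t$, the product $Me^{\lambda_+t}M$ is an orientation-preserving similarity. A spiral on the left turns it into a positive scalar.

Varying $s$ gives an interval of such scalars. Their products, multiplied by powers of $\delta$, give all positive scalars. Hence $\mathcal S$ contains all orientation-preserving similarities, and then also $M^{-1}$.

Let $R_\theta$ be the rotation through $\theta$. By (ii), the norm of $MR_\theta M^{-1}$ varies continuously from 1 to a value above 1. By the singular value decomposition, $\mathcal S$ contains a neighborhood of the identity in $SL(2,\mathbb R)$. It therefore contains all orientation-preserving affine maps.

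*One nonlinear flow.* Since ${\rm id}\in\mathcal S$, we have $L'^{-1}\in\mathcal R$. Hence $\Theta=(L'^{-1}HL'^{-1})L'\in\mathcal S$. The rescaled map

$$\epsilon^{-1}\Theta(\epsilon w)=w+\epsilon Z(w)+O(\epsilon^2)$$

also lies in $\mathcal S$. As $\epsilon\to0$, its $\lfloor t/\epsilon\rfloor$-th iterate converges to the time-$t$ flow of $Z$. Conjugation by $w\mapsto-w$ gives the flow of $-Z$.

*All flows.* Let $\mathfrak p$ be the set of polynomial fields whose local flows lie in $\mathcal S$ for all real times. By the product formulas for sums and commutators of flows, $\mathfrak p$ is a Lie algebra. It contains the affine fields and $Z$, so by (iii) it contains all quadratic fields.

Suppose that $\mathfrak p$ contains all fields of degree $i\ge2$. Then it contains

$$[w_1^2\partial_1,\,w_1^i\partial_2]=i\,w_1^{i+1}\partial_2,\qquad[w_1^i\partial_2,\,w_2^2\partial_2]=2w_1^iw_2\partial_2,$$

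where the derivatives refer to the real coordinates $w_1,w_2$. The first field is divergence-free and the second is not. By (∗), $\mathfrak p$ contains all fields of degree $i+1$. So it contains all polynomial fields.

An orientation-preserving embedding of a closed disc is the time-one map of a smooth time-dependent field [16]. On compact sets this field can be approximated, with any number of spatial derivatives, by polynomial fields that are piecewise constant in time. The embedding therefore lies in $\mathcal S$. ∎

### 4.4 Read-Out and Proof of the Theorem

**A. The read-out block.** We need a drive from $p_+^0$ under which $V$ crosses zero upward three times, with all zeros simple. A ramp with a suitable $\bar V$ always provides one.

Alternatively, suppose that some stimulus, through a synapse of any strength, evokes three such spikes from the resting equilibrium, with ISI pair $\mathbf T^*$. We may ramp down to just above $V_{\rm r}$ and then apply a positive drive approximating that stimulus. All later modifications are arbitrarily small. In this case $Q$ can be placed as close to $\mathbf T^*$ as we wish, at the cost of decreasing $g_0$.

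Let $\theta_1,\theta_2,\theta_3$ be the spike times, as functions of the initial state. Their differentials are $d\theta_i=-dV(\theta_i)/\dot V(\theta_i)$, where $dV(t)$ is the derivative of $V(t)$ with respect to that state.

Insert a probe between the first two spikes and fix its final state. Its derivative still ranges over an open set. Therefore $d\theta_2$, restricted to the unstable plane of $p_+^0$, ranges over an open set of covectors, while $d\theta_1$ is unchanged. Choose the member so that $d\theta_2-d\theta_1\ne0$ on this plane. A second probe, between the last two spikes, likewise makes $d\theta_3-d\theta_2$ independent of $d\theta_2-d\theta_1$.

Replace this drive, up to just after the third spike, by a block as in Lemma 4. The current converges uniformly as $q\to0$. So for small $g_{\rm syn}$ the three crossings persist, and the derivative of

$$\mathbf T=(\theta_2-\theta_1,\ \theta_3-\theta_2)$$

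at $p_+$ is invertible on $E_+$. If an input spike coincides with some $\theta_i$, we delay it slightly. Then $\mathbf T$ is smooth near $p_+$.

Use Lemma 4 once more to continue this block exactly to $(p_-,y_-)$. Call the full map $K_1$. The freedom in $\Lambda$ lets us make the derivative of $H_1=\Phi\circ K_1\circ\Psi$ at 0 invertible.

**B. Three blocks.** Choose a small disc $D$ about 0 on whose closure $H$, $H_1$ and $\Delta=\mathbf T\circ\Psi$ are embeddings. Near $\Psi(D)$ define

$$\pi_0=H^{-1}\Phi K_0,\qquad\pi_1=H_1^{-1}\Phi K_1,\qquad\text{so that}\quad\pi_0\Psi=\pi_1\Psi={\rm id}.\tag{16}$$

Let $X$ be an orientation-preserving diffeomorphism with compact support in $D$. By Lemma 7, $XH^{-1}$ is realizable. Hence $\Psi X\pi_0$ is a limit of maps of spike-free blocks from $y_+$ to $y_+$.

Similarly, $\sigma H_1^{-1}$ is realizable when $\sigma$ is the appropriate one of the identity and complex conjugation. So $\Psi\sigma\pi_1$ is a limit of maps of blocks that begin with the read-out block. In the second case we apply it twice. In either case $\Psi\pi_1$ is such a limit.

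Let $Q$ be a small rectangle about $\Delta(0)$, and use $\Delta$ to identify it with a subset of $D$. Take it so small that $D$ contains two translates $Q'$ and $Q''$, disjoint from $Q$ and from each other. Denote the translations by $e':Q\to Q'$ and $e'':Q\to Q''$. Prescribe

$$X=\begin{cases}e''&\text{on }Q,\\G_1e'^{-1}&\text{on }Q',\end{cases}\qquad Y=\begin{cases}e'&\text{on }Q,\\G_2e''^{-1}&\text{on }Q''.\end{cases}\tag{17}$$

Each is an orientation-preserving embedding of two disjoint discs. By the disc theorem [16], each extends to a diffeomorphism with compact support in $D$. On $Q$ we have $XY=G_1$ and $YX=G_2$.

Choose blocks $\mathsf R,\mathsf X,\mathsf Y$ approximating $\Psi\pi_1$, $\Psi X\pi_0$ and $\Psi Y\pi_0$, each ending with at least $k$ ISIs equal to $d_+$. Train 1 repeats them in the order $\mathsf R,\mathsf Y,\mathsf X$. Train 2 repeats them in the order $\mathsf R,\mathsf X,\mathsf Y$. By Eq. (16), the period maps are arbitrarily close in $C^k$ to $\Psi G_1\pi_1$ and $\Psi G_2\pi_1$.

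**C. Verification.** Take $w=\Delta\pi_1$ as the first two coordinates. Complete them by coordinates $\zeta$ that vanish on $\Psi(D)$, scaled so that $U$ is a thin neighborhood. The limiting maps become $(w,\zeta)\mapsto(G_i(w),0)$. Since $G_i(Q)$ lies in the interior of $Q$, (a) follows.

Every period begins with the read-out block, and $\mathbf T(w,0)=w$. After one period $\zeta$ is arbitrarily small. This gives (b).

A string of $k$ ISIs either lies within one of the three blocks or crosses one junction. In the latter case it consists of some copies of $d_+$ followed by an initial part of the next block. Such strings do not depend on which block precedes. This gives (c). ∎

## V. CHAOTIC AND STOCHASTIC-LOOKING OUTPUTS

Let $T_\ell\in J$ denote the first component of $\mathbf T_\ell$.

### 5.1 Prescribed Return Maps

Let $f:J\to J$ be continuous. After a small change, we may assume that it is smooth with values in the interior of $J$. In coordinates centered on $Q$, put

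$$G(w_1,w_2)=\big(f(w_1)-bw_2,\ bw_1\big).\tag{18}$$

This map is injective and has Jacobian $b^2>0$. For small $b\ne0$ it sends $Q$ into its interior. By Eq. (5), *a periodic input can make the return map $(T_\ell,T_{\ell+1})$ lie as close as we wish to the graph of $f$*. Examples are a unimodal map of Rössler type and a cusp map of Lorenz type.

### 5.2 Hyperbolic Chaos

We use the following standard facts [17,18]. There is an orientation-preserving embedding $G_0$ of $Q$ into its interior with a mixing, uniformly hyperbolic attractor of Plykin type. Such an attractor persists under small perturbations. It carries a Sinai-Ruelle-Bowen measure $\mu$, which has no atoms and is mixing of all orders. This measure gives the time averages for almost every point of the basin, and it depends continuously on the map in the $C^3$ topology.

Apply the theorem to $G_0$ with $k\ge4$ and small $\varepsilon$. Extend $G_0$ to a diffeomorphism of the plane, and cut off the perturbation in (a) near the boundary of $Q$. The graph transform [19] then gives an attracting invariant graph $\zeta=\zeta(w)$, small in $C^3$. Over a neighborhood of $G_0(Q)$, the true period map on this graph is $C^3$-close to $G_0$. It contracts the transverse directions strongly.

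Therefore *the periodically driven HH neuron has a uniformly hyperbolic chaotic attractor*, with a positive Lyapunov exponent on an open set of initial states. By (b), $\mathbf T$ is a coordinate on the graph, so the output ISIs are themselves chaotic. The attractor persists under small changes of the input ISIs, of $g_{\rm syn}$ and of all the constants of the model.

### 5.3 Imitation of Stochastic Outputs

Let $\omega$ be any probability distribution on $J$, such as a truncated Gamma distribution. Only countably many lines can have positive $\mu$-measure. So the projection of $\mu$ in some direction has no atoms.

Choose a diffeomorphism of $Q$ that is a similarity near the attractor and makes this projection the first coordinate. Follow it by an increasing change of that coordinate, approximating the quantile transformation. We obtain a diffeomorphism $\psi$ of $Q$ such that the first marginal of $\psi_*\mu$ is arbitrarily close to $\omega$ in the weak sense.

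Apply §5.2 to $G=\psi G_0^N\psi^{-1}$. By mixing, any fixed number of successive iterates become independent as $N\to\infty$. First choose $N$ large and then $\varepsilon$ small.

It follows that, for any given $i$, *a periodic input can make the joint histogram of $(T_\ell,\dots,T_{\ell+i-1})$ arbitrarily close to that of $i$ independent samples from $\omega$*. This holds for almost every initial state in an open set.

## VI. CONCLUSION AND DISCUSSION

For a silent or pacemaker HH neuron with any sufficiently weak fixed synapse, we have proved the following.

(1) Periodic spike trains can impose any orientation-preserving planar embedding, and any one-dimensional return map, on output ISIs recorded once per period. The range of ISIs is fixed and the accuracy is arbitrary.

(2) Periodic spike trains can produce robust, uniformly hyperbolic chaos.

(3) They can also produce ISIs whose histograms and return maps, up to any given order, approximate those of an independent random sequence with any distribution on $J$.

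(4) Any two of these responses can be obtained from inputs with exactly the same mean, coefficient of variation, histogram and return maps, up to any given order. One response may be periodic and the other chaotic, as is seen by taking a contraction for $G_1$ and $G_0$ for $G_2$.

Item (4) strengthens the finding of Ref. [2] that the mean input ISI does not determine the output distribution: no statistic of a bounded number of consecutive input ISIs determines it. Items (1) and (3) limit the use of return maps. A return map of the recorded ISIs that looks chaotic or random does not show that the input was of that kind.

The theorem is an existence result. We have no numerical values for $g_0$ or for the size of $Q$. The inputs have high rates, and their period grows with the required accuracy. The statements concern initial states in $U$ and two recorded ISIs per period. All other output spikes also occur within the one or two passes of the read-out block, but we do not prescribe their intervals. In particular, we have not proved chaos for the specific case in Ref. [2] of constant ISI and $g_{\rm syn}=0.5$ mS/cm². Whether the theorem extends to a synapse of that strength remains open.
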